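\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\re}{\mathrm{e}}
\newcommand{\im}{\mathbf{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bmu}{\overline{\mu}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Sharp deviations of nonlinear functionals of Poisson shot noise, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact tail asymptotics are known for linear statistics of Poisson shot noise, whose Laplace transform is explicit. We prove them for nonlinear statistics $F_t=\int_{tW}f(X(z))\,\rd z$ of a shot noise field $X$ on $\R^d$. More generally, we treat spatial integrals of any Poisson functional whose first two difference operators have an integrable envelope. We assume Cram\'er's condition on the mass of a shot, but no rate of decay of its shape. A single formula then gives the tail of $F_t$, up to a factor $1+o(1)$, from the central limit zone to deviations proportional to the volume. On the line, under a moment condition on the delays, it holds in the whole Cram\'er range. These results cannot be reached by mod-$\phi$ convergence: we show that under our hypotheses the cumulants of $F_t$ need not be of the order of the volume. Applications to teletraffic, wireless networks and random coverage are given.
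\end{abstract}

\section{Introduction}

Let $\{T_n\}_{n\geq1}$ be the points of a homogeneous Poisson process on $\R^d$ with intensity $\lambda>0$, and attach to them independent and identically distributed marks $\{M_n\}_{n\geq1}$. The Poisson shot noise field with shot shape $H$ is
\begin{equation}\label{eq:X}
X(z):=\sum_{n\geq1}H(z-T_n,M_n),\quad z\in\R^d.
\end{equation}
We study the tail, as $t\to\infty$, of
\begin{equation}\label{eq:F}
F_t:=\int_{tW}f(X(z))\,\rd z,
\end{equation}
where $W\subset\R^d$ is a convex body of unit volume and the function $f$ need not be linear.

The field \eqref{eq:X} describes the rate at which delayed insurance claims are paid \cite{KM}, the number of active connections on a link \cite{KL} and the interference in a wireless network \cite{BB}. In such models the measure of performance is often nonlinear in the field. The traffic lost by a link of capacity $k$ corresponds to $f(x)=(x-k)^+$, the total Shannon rate offered in a region to $f(x)=\log(1+1/(\nu+x))$, and the area watched by at least $k$ sensors to $f(x)=\one\{x\geq k\}$.

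When $f$ is linear, $F_t$ is a sum over the Poisson points and its Laplace transform is explicit. Exact tail asymptotics of Bahadur--Rao type \cite{BR} for sums of this kind were obtained in \cite{MZ} for the infinite server queue, in \cite{GZ} for linear Hawkes processes and in \cite{CS} for shot noise Cox processes. Torrisi and Leonardi \cite{TL}, whose paper is our starting point, obtained them for general non-negative shots on the line, together with the fluctuations at all smaller scales. The last three papers use mod-$\phi$ convergence \cite{FMN}, which asks for the asymptotics of the Laplace transform on a complex domain.

Much less is known for nonlinear $f$. Central limit theorems, with and without rates, are proved in \cite{BST,LR,LRPY}. The second order Poincar\'e inequalities of \cite{LPS} give the Gaussian approximation of a Poisson functional from its first two difference operators, and \cite{PP} gives local limit theorems for several short range geometric functionals. Beyond the central zone, the results known to us rest on bounds for cumulants of all orders. These yield moderate deviations for stabilizing functionals \cite{ERS} and on a fixed Poisson chaos \cite{STh}. They reach deviations of volume order when the normalized cumulant generating function is uniformly analytic, as for $m$-dependent fields \cite{GHH} and for the volume of a Boolean model \cite{He}. The sharp deviations of lattice Gibbs fields in \cite{DS94} also use analyticity.

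We show that bounds on the first two difference operators suffice for sharp deviations. Our theoretical results are the following. $(i)$ In any dimension, and for shots which are merely integrable, we find the exact asymptotics of the tail of $F_t$ and of its local probabilities, uniformly from the mean up to deviations of order $t^d$ (Theorem \ref{thm:main}). The range is given by an explicit inequality. Some restriction is needed when $d\geq2$, because of phase transitions. $(ii)$ On the line, under the condition on the delays used in \cite{TL}, the restriction disappears, and the formula of \cite{TL} extends to nonlinear $f$ in the whole Cram\'er range (Theorem \ref{thm:line}). $(iii)$ We describe the fluctuations at all scales $o(t^d)$, and show that the Gaussian tail is accurate up to $o(t^{d/6})$ standard deviations, as for independent summands (Theorem \ref{thm:fluct}). $(iv)$ We exhibit functionals to which all these theorems apply and which do not converge mod-$\phi$ (Proposition \ref{prop:nomod}).

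As applications, we obtain the sharp deviations of the traffic lost by a link with general light-tailed session lengths, of the coverage and the rate in a Poisson wireless network with any path loss exponent larger than $d$, and of the multiply covered volume in a Boolean model.

The proofs tilt the Poisson law by $\re^{\theta F_t}$ with $\theta$ real. The tilted law is a Gibbs point process with a many-body interaction of infinite range, and we need a local limit theorem for $F_t$ under it. That such a theorem gives sharp deviations is classical, see \cite{ChS}. We derive it from two estimates. The first is a covariance inequality. It adapts to our setting Dobrushin's contraction method \cite{Gr,Ku}, its block version \cite{DS85}, and the principle that a finite interaction between two half-lines excludes a phase transition \cite{Ru68}. The second bounds the characteristic function of $F_t$ under the tilted law by $C/(s^2t^d)$ at frequency $s$. It comes from two integrations by parts, and it takes the place of analyticity. Related smoothing arguments for integer-valued variables appear in \cite{RR}.

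Section \ref{sec:prel} collects the tools that we quote. The results are stated in Section \ref{sec:results} and applied in Section \ref{sec:appl}. Section \ref{sec:proofs} contains the proofs.

\section{Preliminaries}\label{sec:prel}

\subsection{Poisson processes and difference operators}

The marks take values in a Borel space $\mathrm M$. Then $\eta:=\sum_n\delta_{(T_n,M_n)}$ is a Poisson process on $\R^d\times\mathrm M$ with mean measure $\mu(\rd v,\rd m):=\lambda\,\rd v\,\P(M\in\rd m)$, where $M$ is a copy of $M_1$ independent of $\eta$. For $x=(v,m)$ we write $\dot x:=v$, and we regard functions of the mark as functions of $x$. For $B\subseteq\R^d$, the restriction of a configuration $\omega$ to $B\times\mathrm M$ is denoted by $\omega_B$, and integrals over $B\times\mathrm M$ by $\int_B$. The ball of radius $R$ about the origin is $B_R$. The difference operator is
\[
D_xA(\omega):=A(\omega+\delta_x)-A(\omega).
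\]

We use three facts from \cite[Chapters 4 and 20]{LP}. The first is the Mecke formula
\[
\E\sum_{x\in\eta}U(x,\eta-\delta_x)=\E\int U(x,\eta)\,\mu(\rd x).
\]
The second is the Harris--FKG inequality: increasing square integrable functionals of a Poisson process are non-negatively correlated. The third is the identity
\begin{equation}\label{eq:covid}
\Cov(A,G)=\E\int D_xG\int_0^1P_\tau D_xA\,\rd\tau\,\mu(\rd x),
\end{equation}
valid if $A,G\in L^2(\P)$ and $DA,DG\in L^2(\P\otimes\mu)$. Here $P_\tau A(\omega)$ is the mean of $A$ when each point of $\omega$ is kept with probability $\tau$ and an independent Poisson process with mean measure $(1-\tau)\mu$ is added.

\subsection{Mod-$\phi$ convergence}\label{sub:modphi}

Let $\phi$ be a non-degenerate infinitely divisible law with Laplace transform $\re^{\Lambda(\zeta)}$ on a complex neighborhood of $0$. A family $\{F_t\}$ converges mod-$\phi$ there, with parameter $n(t)\to\infty$, if $\E[\re^{\zeta F_t}]\re^{-n(t)\Lambda(\zeta)}$ converges locally uniformly to an analytic function without real zeros \cite{FMN}. By Cauchy's formula the $j$th cumulant of $F_t$ is then $n(t)\Lambda^{(j)}(0)+O(1)$. In particular, every cumulant is $O(\Var F_t)$.

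\subsection{Two classical lemmas}

Let $\mathrm{d}_{\mathrm{TV}}\in[0,1]$ denote the total variation distance and $\mathrm{KL}$ the relative entropy.

\begin{Lemma}\label{le:KL} $($Pinsker, Bretagnolle--Huber; see \cite[Section 2.4]{Ts}$)$
If $\mathrm{KL}(P|P')\leq K$, then $\mathrm{d}_{\mathrm{TV}}(P,P')\leq\min\{\sqrt K,\,1-\re^{-K}/2\}$.
\end{Lemma}

\begin{Lemma}\label{le:band} $($See \cite{GV,Va}$)$
Let $k$ be the indicator of a bounded interval, or $k(v)=\re^{-v}\one\{v\geq0\}$. For every $\varepsilon>0$ there are continuous integrable functions $k^-\leq k\leq k^+$, with compactly supported Fourier transforms, such that $\int(k^+-k^-)\leq\varepsilon$.
\end{Lemma}

\section{Sharp deviations and fluctuations of nonlinear functionals}\label{sec:results}

We work with a class larger than \eqref{eq:F}. Let $\xi$ be a real measurable function of a finite configuration, and let $\xi_z(\omega)$ be its value at the translate of $\omega$ by $-z$. We assume that there are a measurable $\gamma:\R^d\times\mathrm M\to[0,\infty)$ and a constant $\kappa\geq0$ such that
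\begin{equation}\label{eq:A}
|D_x\xi_z|\leq\gamma_z(x)\quad\text{and}\quad|D_yD_x\xi_z|\leq\kappa\,\gamma_z(x)\gamma_z(y)\quad\text{for all $x,y,z$,}
\end{equation}
where $\gamma_z(v,m):=\gamma(z-v,m)$. Put $Z(m):=\int\gamma(v,m)\,\rd v$; inside expectations $Z$ stands for $Z(M)$. We assume Cram\'er's condition
\begin{equation}\label{eq:C}
a:=\sup\{\theta:\ \E[\re^{\theta Z}]<\infty\}\in(0,\infty].
\end{equation}
By \eqref{eq:A}, $\xi_z$ extends by continuity to all $\omega$ with $\sum_{x\in\omega}\gamma_z(x)<\infty$, and so almost surely to $\eta$. For bounded Borel sets $B$ we put
\[
F_B:=\int_B\xi_z(\eta)\,\rd z,\qquad\text{and}\qquad F_t:=F_{tW}.
\]

The functional \eqref{eq:F} corresponds to $\xi=f(X(0))$. The shots may be vector-valued, and if $H\geq0$ only the values of $f$ on $[0,\infty)$ matter. Condition \eqref{eq:A} holds, with suitable constants $C$ and $\kappa$, in each of the following cases:
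\begin{itemize}
\item[$(a)$] $f$ has bounded first and second derivatives, and $\gamma=C|H|$;
\item[$(b)$] $f$ is as in $(a)$ and bounded, and $\gamma=C\min\{1,|H|\}$;
\item[$(c)$] $f$ is bounded and measurable, and $\gamma=C\one\{H\neq0\}$;
\item[$(d)$] $f$ is Lipschitz, $H$ takes the values $0$ and $1$, and $\gamma=CH$.
\end{itemize}

The role of the total size of a shot is played by the effect of one additional point,
\[
\Delta:=\int_{\R^d}D_{(0,M)}\xi_z(\eta)\,\rd z,\qquad|\Delta|\leq Z.
\]
For \eqref{eq:F} this is $\int[f(X(z)+H(z,M))-f(X(z))]\,\rd z$. We always assume
\begin{equation}\label{eq:ND}
\P(\Delta\neq0)>0.
\end{equation}
At the scale $t^d$ we need the stronger non-lattice condition
\begin{equation}\label{eq:NL}
\P(\Delta\in h\mathbb Z)<1\quad\text{for every $h>0$.}
\end{equation}
Finally, the analogue of the condition on the delays in \cite{TL} is
\begin{equation}\label{eq:D}
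d=1\quad\text{and}\quad\int|v|\gamma(v,M)\,\rd v\in L^q(\P)\ \text{ for every $q>1$.}
\end{equation}
For a deterministic envelope this just says $\int|v|\gamma(v)\,\rd v<\infty$. We define
\begin{equation}\label{eq:thetastar}
\theta_*:=\begin{cases}a&\text{if \eqref{eq:D} holds,}\\
\sup\{\theta\in(0,a):\ \theta\kappa\lambda\,\E[Z^2\re^{\theta Z}]<1\}&\text{otherwise.}\end{cases}
\end{equation}
Thus $\theta_*>0$, and $\theta_*=a$ in the linear case $\kappa=0$. Set
\[
p_t(\theta):=t^{-d}\log\E[\re^{\theta F_t}],\qquad I_t(u):=\sup_{\theta\in\R}(\theta u-p_t(\theta)).
\]

\begin{Proposition}\label{prop:p}
Assume \eqref{eq:A}, \eqref{eq:C} and \eqref{eq:ND}. Then:\\
$(i)$ There is a function $p\in C^2(-\theta_*,\theta_*)$, with $p''>0$, such that $p_t\to p$, $p_t'\to p'$ and $p_t''\to p''$ locally uniformly on $(-\theta_*,\theta_*)$.\\
$(ii)$ If \eqref{eq:D} holds, then $t(p_t-p)$ converges locally uniformly on $(-a,a)$ to a continuous function $\varphi$.
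\end{Proposition}

Let $u_0:=p'(0)=\E[\xi(\eta)]$ and $u_*:=\lim_{\theta\uparrow\theta_*}p'(\theta)\in(u_0,\infty]$. For $u\in[u_0,u_*)$ let $\theta_u$ solve $p'(\theta_u)=u$, and put $I(u):=\theta_uu-p(\theta_u)$. We also write
\[
\mathcal R(r):=\re^{r^2/2}\,\P(\mathrm N(0,1)>r),\quad r\geq0,
\]
so that $\mathcal R(r)\sim1/(r\sqrt{2\pi})$ as $r\to\infty$. We state the results for the upper tail. The lower tail follows on replacing $\xi$ by $-\xi$.

\subsection{Sharp deviations at scales $O(t^d)$}

\begin{Theorem}\label{thm:main} $(${\bf Any dimension}$)$
Assume \eqref{eq:A}, \eqref{eq:C} and \eqref{eq:NL}, and let $u_1\in(u_0,u_*)$ and $h>0$. Then, as $t\to\infty$, uniformly in $u\in[u_0,u_1]$,
\begin{align}
\P(F_t\geq t^du)&=\re^{-t^dI_t(u)}\,\mathcal R\Big(\theta_u\sqrt{t^dp''(\theta_u)}\Big)(1+o(1)),\label{eq:tail}\\
\P(t^du\leq F_t\leq t^du+h)&=\frac{\re^{-t^dI_t(u)}}{\sqrt{2\pi t^dp''(\theta_u)}}\int_0^h\re^{-\theta_uv}\,\rd v\;(1+o(1)).\label{eq:local}
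\end{align}
In particular, for every $u\in(u_0,u_*)$,
\[
\P(F_t\geq t^du)=\frac{\re^{-t^dI_t(u)}}{\theta_u\sqrt{2\pi t^dp''(\theta_u)}}(1+o(1)).
\]
\end{Theorem}

Although $I_t\to I$, one cannot in general replace $I_t$ by $I$ here: for $d\geq2$ the exponent contains a surface term even when $f$ is linear. On the line the boundary contributes only a constant.

\begin{Theorem}\label{thm:line} $(${\bf The line}$)$
Assume \eqref{eq:A}, \eqref{eq:C}, \eqref{eq:NL} and \eqref{eq:D}. Then, for every $u\in(p'(0),p'(a-))$,
\begin{equation}\label{eq:line}
\P(F_t\geq tu)=\frac{\exp(-tI(u)+\varphi(\theta_u))}{\theta_u\sqrt{2\pi t\,p''(\theta_u)}}(1+o(1)),\quad\text{as $t\to\infty$.}
\end{equation}
\end{Theorem}

There is no smallness assumption on $\kappa$ or $\lambda$ in this theorem. If $Z$ is bounded, then $a=\infty$, and \eqref{eq:line} covers every level above the mean in the interior of the domain of the rate function. For $f(x)=x$ and $H\geq0$ one has $p(\theta)=\lambda(\E[\re^{\theta Z}]-1)$, and \eqref{eq:line} is the stationary version of \cite[Theorem 3.1]{TL} for absolutely continuous shots.

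\subsection{Fluctuations at scales $o(t^d)$}

Let $\sigma_t^2:=\Var F_t$. By Proposition \ref{prop:p}, $\sigma_t^2\sim p''(0)t^d$. The non-lattice condition is not needed at these scales.

\begin{Theorem}\label{thm:fluct}
Assume \eqref{eq:A}, \eqref{eq:C} and \eqref{eq:ND}. Let $0\leq r(t)=o(t^{d/2})$ and $u(t):=u_0+r(t)\sigma_t/t^d$. Then, as $t\to\infty$:\\
$(i)$ We have
\begin{align}
\P\Big(\frac{F_t-\E[F_t]}{\sigma_t}\geq r(t)\Big)&=\re^{-t^dI_t(u(t))}\,\mathcal R(r(t))(1+o(1)),\label{eq:fl1}\\
t^dI_t(u(t))&=\frac{r(t)^2}{2}+O\big(r(t)^3t^{-d/2}\big).\label{eq:fl2}
\end{align}
Under \eqref{eq:D}, $I_t$ may be replaced by $I$ in \eqref{eq:fl1}.\\
$(ii)$ If $r(t)=o(t^{d/6})$, the probability in \eqref{eq:fl1} equals $\P(\mathrm N(0,1)>r(t))(1+o(1))$.
\end{Theorem}

\subsection{Failure of mod-$\phi$ convergence, and some remarks}

\begin{Proposition}\label{prop:nomod}
Let $d=1$ and $\lambda=1$. There are a bounded deterministic shot shape $H\geq0$ and a function $f\in C^2[0,\infty)$, with $f'$ and $f''$ bounded, such that \eqref{eq:A}--\eqref{eq:D} hold with $a=\infty$, while the twelfth cumulant of $F_t$ is not $O(t)$. Hence $\{F_t\}$ does not converge mod-$\phi$ on any neighborhood of $0$, whatever $\phi$ and the parameter function are.
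\end{Proposition}

A similar loss of analyticity at high temperature is known for lattice systems with many-body interactions \cite{DM}.

\begin{Remark} $(${\bf On the range when $d\geq2$}$)$
Let $H$ be the indicator of a ball and $f(x)=\one\{x=0\}$, so that $a=\infty$. The law tilted by $\re^{\theta F_t}$ is that of the one-component Widom--Rowlinson model. For $d\geq2$ and large $\lambda$ it has a first order phase transition at $\theta=\lambda$, see \cite{Ru71,CCK}, and $p$ is not differentiable there. So Proposition \ref{prop:p} cannot hold with $\theta_*=a$ in general. We do not claim that the threshold \eqref{eq:thetastar} is the best one for a given model.
\end{Remark}

\begin{Remark} $(${\bf On what is not covered}$)$
We do not treat lattice functionals at the scale $t^d$, nor lower order terms. For a discontinuous $f$ we rely on case $(c)$, where the volume of the support of a shot must have an exponential moment. Excursion volumes of fields with everywhere positive shots are therefore not included.
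\end{Remark}

\section{Applications}\label{sec:appl}

\subsection{Example 1: losses and congestion in a teletraffic model}

Let $d=1$ and $H(v,m)=\one\{0\leq v<m\}$, where $M>0$ has a finite exponential moment. Then $X(z)$ is the number of active sessions in the model of \cite{KL}. The offered traffic $\int_0^tX(z)\,\rd z$ was studied in \cite{MZ,TL}. On a link with capacity $k\in\{1,2,\ldots\}$ and no buffer, the lost traffic and the congestion time are
\[
\int_0^t(X(z)-k)^+\,\rd z\qquad\text{and}\qquad\int_0^t\one\{X(z)>k\}\,\rd z .
\]
Both satisfy \eqref{eq:A} with $\gamma=H$ and $\kappa=1$. Here $Z=M$, and the integral in \eqref{eq:D} is $M^2/2$. With positive probability exactly $k$ sessions are active at time $0$, none arrives in $[0,M]$, and the first of them ends before time $M$. On this event $\Delta$ is the time of that first departure, which has a density. So \eqref{eq:NL} holds, and Theorems \ref{thm:line} and \ref{thm:fluct} apply to both quantities, whatever the law of $M$.

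For the lost traffic, the inequality $(x-k)^+\geq x-k$ gives $p(\theta)\geq\lambda(\E[\re^{\theta M}]-1)-k\theta$ for $\theta\geq0$. Hence $p'(a-)=\infty$ if $a=\infty$ or $\E[\re^{aM}]=\infty$. In these cases \eqref{eq:line} holds at every level above the mean.

\subsection{Example 2: coverage and rate in a wireless network}

Let $H(v,m)=m|v|^{-\beta}$ for $v\neq0$, with $\beta>d$, so that $X$ is the interference created by transmitters with powers $M_n>0$ \cite{BB}. The condition $\beta>d$ is necessary for $X$ to be finite. Take
\[
f(x)=\re^{-\nu x}\qquad\text{or}\qquad f(x)=\log\Big(1+\frac1{\nu+x}\Big),\qquad\nu>0.
\]
In the first case $f(X(z))$ is the success probability of a link at $z$ whose useful signal has Rayleigh fading. In the second it is the Shannon rate. Case $(b)$ applies, and $Z$ is a multiple of $M^{d/\beta}$. Suppose that $M^{d/\beta}$ has a finite exponential moment and that $M$ has no atoms. Given $\eta$, $\Delta$ is a strictly decreasing function of $M$, so it has no atoms either. Therefore Theorems \ref{thm:main} and \ref{thm:fluct} apply for every $\beta>d$.

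\subsection{Example 3: multiple coverage}

Let $H(v,m)=\one\{|v|\leq m\}$ and $f(x)=\one\{x\geq k\}$, $k\geq1$. Then $F_t$ is the volume of the part of $tW$ covered by at least $k$ balls, and \eqref{eq:A} holds with $\gamma=H$ and $\kappa=1$. Suppose that $M$ has no atoms and that $M^d$ has a finite exponential moment. Choose $R$ with $0<\P(M\leq R)<1$. With positive probability $M\leq R$ and $X=k-1$ throughout $B_R$, and then $\Delta$ is the volume of $B_M$. So \eqref{eq:NL} holds, and Theorems \ref{thm:main} and \ref{thm:fluct} apply. For $k=1$, deviations of Cram\'er type were obtained in \cite{He}.

\section{Proofs}\label{sec:proofs}

\subsection{Tilted laws and two key lemmas}

We assume \eqref{eq:A}, \eqref{eq:C} and \eqref{eq:ND}, and fix $\theta_0\in(0,\theta_*)$. Positive constants $c,C$ may depend on the model and on $\theta_0$. Put
\[
\bmu(\rd x):=\re^{\theta_0Z(x)}\mu(\rd x),\qquad b(x,y):=\kappa\int_{\R^d}\gamma_z(x)\gamma_z(y)\,\rd z,\qquad\alpha_t(x):=\int_{tW}\gamma_z(x)\,\rd z .
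\]
Then $|D_xF_t|\leq\alpha_t(x)\leq Z(x)$ and $|D_yD_xF_t|\leq b(x,y)$. For any function $k\geq0$ of the mark,
\begin{equation}\label{eq:int}
\int b(x,y)k(y)\,\bmu(\rd y)=\kappa\lambda Z(x)\,\E[Zk\re^{\theta_0Z}],\qquad\int\alpha_tk\,\rd\bmu=\lambda t^d\,\E[Zk\re^{\theta_0Z}].
\end{equation}
These expectations are finite when $k$ is a polynomial in $Z$.

A functional $A$ has \emph{profile} $\alpha$ if $|D_xA(\omega)|\leq\alpha(x)$ for all $x$ and all finite $\omega$. It is \emph{regular} if it has a profile in $L^1(\bmu)$ and is extended to infinite configurations by continuity. A regular functional $V$ is \emph{admissible} if
\[
|D_xV|\leq\theta_0Z(x)\quad\text{and}\quad|D_yD_xV|\leq\theta_0b(x,y).
\]
Admissibility is preserved by convex combinations and by $V\mapsto V(\cdot+\omega)$ for finite $\omega$. The functional $\theta F_B$ is admissible for $|\theta|\leq\theta_0$.

For admissible $V$ and a Borel set $B$, let $\P^V_B$ be the law with density proportional to $\re^V$ with respect to the law of $\eta_B$. We omit $B$ when $B=\R^d$, and we still call the configuration $\eta$. Given that the restriction to a bounded set $B'\subset B$ is $\omega$, the rest has law $\P^{V(\cdot+\omega)}_{B\setminus B'}$. The Mecke formula gives
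\begin{equation}\label{eq:GNZ}
\E^V_B\sum_{x\in\eta}U(x,\eta-\delta_x)=\E^V_B\int_BU(x,\eta)\,\re^{D_xV}\mu(\rd x).
\end{equation}
If $\overline\eta$ is a Poisson process with mean measure $\bmu$, then
\begin{equation}\label{eq:dom}
\E^V_B[A]\leq\E[A(\overline\eta_B)]\quad\text{for every increasing $A\geq0$.}
\end{equation}
Indeed, let $\alpha_V\leq\theta_0Z$ be an integrable profile of $V$. With respect to the Poisson law on $B$ with mean measure $\re^{\alpha_V}\mu\leq\bmu$, the law $\P^V_B$ has a density proportional to $\exp(V-\sum_{x\in\eta}\alpha_V(x))$. This density is bounded and decreasing, so the Harris--FKG inequality applies.

Next we choose a weight $w$ on the marks. If \eqref{eq:D} holds, we put
\[
w(m):=\int(1+|v|)\gamma(v,m)\,\rd v .
\]
Otherwise, by dominated convergence there are $R_j\geq2^j$ such that $\int\min\{1,|v|/R_j\}\gamma(v,M)\,\rd v$ has norm at most $2^{-j}$ in $L^2(\re^{\theta_0Z}\rd\P)$. We put
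\begin{equation}\label{eq:varrho}
\varrho(v):=1+\varepsilon\sum_{j\geq1}\min\{1,|v|/R_j\},\qquad w(m):=\int\varrho(v)\gamma(v,m)\,\rd v,
\end{equation}
where, using $\theta_0<\theta_*$, we take $\varepsilon>0$ so small that
\begin{equation}\label{eq:small}
\theta_0\kappa\lambda\,\E[w^2\re^{\theta_0Z}]<1.
\end{equation}
In both cases $Z\leq w$ and $\E[w^2\re^{\theta_0Z}]<\infty$; in the first case this follows from H\"older's inequality. We discard the null set of marks with $w=\infty$.

The next two lemmas are proved in Subsections \ref{sub:cov} and \ref{sub:char}, without using any result of Section \ref{sec:results}.

\begin{Lemma}\label{le:cov}
There are a constant $C$ and a continuous even function $\varrho\geq1$ on $\R^d$, with
\[
\varrho(v+v')\leq\varrho(v)\varrho(v'),\qquad\lim_{|v|\to\infty}\varrho(v)=\infty,\qquad\int\varrho(v)\gamma(v,m)\,\rd v\leq w(m),
\]
such that the following holds. Let $\rho\equiv1$, or $\rho=\varrho(\cdot-z)$ for some $z$. Let $V$ be admissible, and let $A,G$ be regular, with $|D_xA|\leq\alpha(x)$ and $|D_xG|\leq\rho(\dot x)w(x)$. Then
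\[
|\Cov^V(A,G)|\leq C\int\alpha(x)\rho(\dot x)(1+w(x))\,\bmu(\rd x),
\]
whenever the right-hand side is finite.
\end{Lemma}

Put $\psi_s(v):=(1-\re^{-\im sv})/s$ for $s\neq0$, and $\psi_0(v):=\im v$. Each $\psi_s$ is $1$-Lipschitz and vanishes at $0$. We call $T>0$ \emph{good} if $\E|\psi_s(\Delta)|>0$ for all $|s|\leq T$. By \eqref{eq:ND} and continuity in $s$, some $T$ is good. Under \eqref{eq:NL} every $T$ is good.

\begin{Lemma}\label{le:char}
Let $T$ be good. There are $c,C>0$ such that, for all large $t$, all $|\theta|\leq\theta_0$ and all $0<|s|\leq T$,
\[
\Var^{\theta F_t}(F_t)\geq ct^d\qquad\text{and}\qquad\big|\E^{\theta F_t}[\re^{\im sF_t}]\big|\leq\frac{C}{s^2t^d}.
\]
\end{Lemma}

\subsection{Proof of Proposition \ref{prop:p}}

It suffices to work with $|\theta|\leq\theta_0$. We first record two consequences of Lemma \ref{le:cov}. Let $\{\xi'_z\}$ be any measurable family satisfying \eqref{eq:A}, not necessarily obtained by translations, and let $F'_B:=\int_B\xi'_z\,\rd z$. For $A$ with profile $\alpha$ put
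\[
[A]_z:=\int\alpha(x)\varrho(\dot x-z)(1+w(x))\,\bmu(\rd x),\qquad\text{and let}\quad\varepsilon(R):=\sup_{|v|\geq R}\frac1{\varrho(v)}.
\]
Note that $[\xi'_z]_z\leq\lambda\E[w(1+w)\re^{\theta_0Z}]<\infty$. If the bounded set $B$ is at distance at least $R\geq0$ from $z$, then
\[
|D_xF'_B|\leq\varepsilon(R)\int\varrho(z'-z)\gamma_{z'}(x)\,\rd z'\leq\varepsilon(R)\varrho(\dot x-z)w(x).
\]
So, for every admissible $V$,
\begin{equation}\label{eq:far}
|\Cov^V(A,F'_B)|\leq C\varepsilon(R)[A]_z .
\end{equation}
Along the segment between two admissible functionals $V$ and $V'$, the derivative of the mean of $A$ is its covariance with $V'-V$. Hence, if the bounded sets $B$ and $B'$ agree within distance $R$ of $z$,
\begin{equation}\label{eq:loc}
\big|\E^{\theta F'_B}[A]-\E^{\theta F'_{B'}}[A]\big|\leq C\varepsilon(R)[A]_z .
\end{equation}

\noindent{\it Proof of Part $(i)$.}
Put $m_B(\theta):=\E^{\theta F_B}[\xi_0]$ and $v_B(\theta):=\Cov^{\theta F_B}(\xi_0,F_B)$. By \eqref{eq:dom} and \eqref{eq:far} these are bounded, uniformly in $B$ and $\theta$. We claim that they converge, uniformly in $\theta$, as the distance from $0$ to $B^c$ tends to infinity.

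For $m_B$ this is the Cauchy criterion and \eqref{eq:loc}. By \eqref{eq:far}, if $B\supset B_R$ then
\[
v_B(\theta)=\Cov^{\theta F_B}(\xi_0,F_{B_R})+O(\varepsilon(R)),
\]
so it is enough to treat the last covariance for fixed $R$. The moduli of $\xi_0$, of $F_{B_R}$ and of their product are bounded by a multiple of
\[
\Big(1+\sum_{x\in\eta}\gamma_0(x)\Big)\Big(1+\sum_{x\in\eta}\int_{B_R}\gamma_z(x)\,\rd z\Big).
\]
This functional is increasing and has a finite mean at $\overline\eta$. By \eqref{eq:dom}, truncating $\xi_0$ and $F_{B_R}$ at $\pm K$ changes the covariance by an amount which tends to $0$ as $K\to\infty$, uniformly in $B$ and $\theta$. The two truncated variables and their product have finite $[\,\cdot\,]_0$, so \eqref{eq:loc} applies to them. This proves the claim.

By translation invariance,
\[
p_t'(\theta)=t^{-d}\int_{tW}m_{tW-z}(\theta)\,\rd z,\qquad p_t''(\theta)=t^{-d}\int_{tW}v_{tW-z}(\theta)\,\rd z .
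\]
The proportion of $tW$ within a fixed distance of its boundary tends to $0$. So $p_t'$ and $p_t''$ converge uniformly. Since $p_t(0)=0$, the functions $p_t$ converge in $C^2[-\theta_0,\theta_0]$. Lemma \ref{le:char} gives $p''\geq c$.

\medskip
\noindent{\it Proof of Part $(ii)$.}
Let $\xi^0_z(\omega):=\xi_z(\omega_{(0,\infty)})$ for $z>0$ and $\xi^0_z(\omega):=\xi_z(\omega_{(-\infty,0]})$ for $z\leq0$. For $\tau\in[0,1]$ the family $\xi^\tau_z:=\tau\xi_z+(1-\tau)\xi^0_z$ satisfies \eqref{eq:A}. Let $F^\tau_J$ be its integral over an interval $J$. Then
\[
\delta_J(\theta):=\log\E[\re^{\theta F_J}]-\log\E[\re^{\theta F^0_J}]=\theta\int_0^1\int_J\E^{\theta F^\tau_J}[\xi_z-\xi^0_z]\,\rd z\,\rd\tau .
\]
By \eqref{eq:dom} the integrand is at most $\int\gamma_z(x)\one\{z\dot x\leq0\}\,\bmu(\rd x)$ in modulus. The integral of this bound over $z\in\R$ is $\lambda\E[\re^{\theta_0Z}\int|v|\gamma(v,M)\,\rd v]<\infty$. Let $J$ be one of $[-t,t]$, $[-t,0]$ and $[0,t]$. By \eqref{eq:loc}, for fixed $z$ the integrand converges as $t\to\infty$, uniformly in $\theta$ and $\tau$. So $\delta_J$ converges uniformly.

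The variables $F^0_{[-t,0]}$ and $F^0_{[0,t]}$ are independent. Hence, by stationarity,
\[
2t(p_t-p_{2t})=\delta_{[-t,0]}+\delta_{[0,t]}-\delta_{[-t,t]},
\]
which converges uniformly to a continuous function $\varphi$. Therefore
\[
t(p_t-p)=\sum_{j\geq0}2^{-j-1}\cdot2^{j+1}t\,(p_{2^jt}-p_{2^{j+1}t})\longrightarrow\varphi
\]
uniformly.\hfill$\square$

\subsection{Proof of Theorems \ref{thm:main}, \ref{thm:line} and \ref{thm:fluct}}

\noindent{\it Proof of Theorem \ref{thm:main}.}
Choose $\theta_{u_1}<\theta_1<\theta_0<\theta_*$. For large $t$ and $u\in[u_0,u_1]$, the equation $p_t'(\theta)=u$ has a unique solution $\theta_{t,u}\in[0,\theta_1]$. Since $p_t'(0)=p'(0)$ and $p_t''\to p''>0$ uniformly, $\theta_{t,u}=\theta_u(1+o(1))$ uniformly in $u$.

It suffices to consider an arbitrary sequence of pairs $(t,u)$ with $t\to\infty$. Write
\[
\theta:=\theta_{t,u},\quad\sigma^2:=t^dp_t''(\theta),\quad Y:=F_t-t^du,\quad\widetilde\E:=\E^{\theta F_t},\quad\chi(s):=\widetilde\E[\re^{\im sY}].
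\]
For every Borel set $J$,
\begin{equation}\label{eq:tilt}
\P(Y\in J)=\re^{-t^dI_t(u)}\,\widetilde\E[\re^{-\theta Y};\,Y\in J].
\end{equation}
For real $v$, Taylor's formula gives $\log\widetilde\E[\re^{vY/\sigma}]=v^2p_t''(\theta')/(2p_t''(\theta))$ with $|\theta'-\theta|\leq|v|/\sigma$. By Proposition \ref{prop:p} this tends to $v^2/2$. So $Y/\sigma$ is asymptotically standard Gaussian under the tilted law. Together with Lemma \ref{le:char}, this gives, for every good $T$,
\begin{equation}\label{eq:chi}
\chi(s/\sigma)\to\re^{-s^2/2},\qquad|\chi(s/\sigma)|\leq\min\{1,C/s^2\}\quad\text{for $|s|\leq T\sigma$.}
\end{equation}

Passing to a subsequence, we may assume $\theta\sigma\to r\in[0,\infty]$. If $r<\infty$, the Gaussian limit gives $\widetilde\E[\re^{-\theta Y};Y\geq0]\to\mathcal R(r)$. Suppose $r=\infty$. Let $k(v)=\re^{-v}\one\{v\geq0\}$, take $k^\pm$ from Lemma \ref{le:band}, and let $[-K,K]$ contain the supports of $\widehat{k^\pm}(s):=\int\re^{-\im sv}k^\pm(v)\,\rd v$. By Fourier inversion,
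\[
\theta\sigma\,\widetilde\E[k^\pm(\theta Y)]=\frac1{2\pi}\int_{|s|\leq K\theta\sigma}\widehat{k^\pm}\Big(\frac s{\theta\sigma}\Big)\chi(s/\sigma)\,\rd s .
\]
We have $K\theta\leq T$ for a good $T$. So, by \eqref{eq:chi} and dominated convergence, the right-hand side tends to $(2\pi)^{-1/2}\int k^\pm$. Letting $\varepsilon\to0$ in Lemma \ref{le:band}, we get $\theta\sigma\,\widetilde\E[k(\theta Y)]\to(2\pi)^{-1/2}$. In both cases
\begin{equation}\label{eq:mills}
\widetilde\E[\re^{-\theta Y};\,Y\geq0]=\mathcal R(\theta\sigma)(1+o(1)).
\end{equation}
Multiplying the argument of $\mathcal R$ by $1+o(1)$ multiplies its value by $1+o(1)$. So \eqref{eq:tail} follows from \eqref{eq:tilt}.

If $k$ is the indicator of a bounded interval, the same argument applied to $\sigma\widetilde\E[k^\pm(Y)]$ gives $\sigma\widetilde\E[k(Y)]\to(2\pi)^{-1/2}\int k$. Approximating $\re^{-\theta v}$ on $[0,h]$ by step functions, uniformly in $\theta\in[0,\theta_1]$, we obtain \eqref{eq:local}.\hfill$\square$

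\medskip
\noindent{\it Proof of Theorem \ref{thm:line}.}
Let $\varphi_t:=t(p_t-p)$. The supremum defining $I_t(u)$ is attained at $\theta_{t,u}$, while $\theta u-p(\theta)$ is largest at $\theta_u$. Hence
\begin{equation}\label{eq:ItI}
tI(u)-\varphi_t(\theta_u)\leq tI_t(u)\leq tI(u)-\varphi_t(\theta_{t,u}).
\end{equation}
By Proposition \ref{prop:p}$(ii)$, $tI_t(u)=tI(u)-\varphi(\theta_u)+o(1)$. Now apply Theorem \ref{thm:main}.\hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{thm:fluct}.}
Write $r=r(t)$ and keep the notation above, with $u=u(t)$. From $r\sigma_t=t^d\int_0^\theta p_t''$ we get $\theta\to0$ and $\theta\sigma=r(1+o(1))$. In the proof of \eqref{eq:mills}, condition \eqref{eq:NL} served only to ensure $K\theta\leq T$ for a good $T$. This now holds for large $t$, since $\theta\to0$. So \eqref{eq:fl1} follows. Under \eqref{eq:D} we may replace $I_t$ by $I$, by \eqref{eq:ItI} and $\varphi(0)=0$.

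To prove \eqref{eq:fl2}, put $U_x:=\int_0^1P_\tau D_xF_t\,\rd\tau$ and $\Gamma:=\int U_xD_xF_t\,\mu(\rd x)$. Then $|U_x|\leq\alpha_t(x)$, and $|D_yU_x|\leq b(x,y)$ because $D_yP_\tau=\tau P_\tau D_y$. So $\Gamma$ is regular, with profile $2\int b(x,\cdot)\alpha_t(x)\,\mu(\rd x)$. Lemma \ref{le:cov} with $\rho\equiv1$ and \eqref{eq:int} give $|\Cov^{\vartheta F_t}(\Gamma,F_t)|\leq Ct^d$ for $|\vartheta|\leq\theta_0$. Since $\E[\Gamma]=\sigma_t^2$ by \eqref{eq: covid_placeholder}, we obtain $\E^{\vartheta F_t}[\Gamma]=\sigma_t^2+O(|\vartheta|t^d)$. For $0\leq\vartheta\leq\theta_0/2$, identity \eqref{eq:covid} with $A=F_t$ and $G=\re^{\vartheta F_t}$ yields
\begin{align*}
t^d(p_t'(\vartheta)-u_0)&=\E^{\vartheta F_t}\int U_x(\re^{\vartheta D_xF_t}-1)\,\mu(\rd x)\\
&=\vartheta\,\E^{\vartheta F_t}[\Gamma]+O(\vartheta^2t^d)=\vartheta\sigma_t^2+O(\vartheta^2t^d).
\end{align*}
Taking $\vartheta=\theta$ gives $r-\theta\sigma_t=O(r^2t^{-d/2})$. Integrating over $\vartheta\in[0,\theta]$ gives
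\[
t^dI_t(u)=\theta r\sigma_t-\frac{\theta^2\sigma_t^2}2+O(\theta^3t^d)=\frac{r^2}2-\frac{(r-\theta\sigma_t)^2}2+O(r^3t^{-d/2}).
\]
This proves \eqref{eq:fl2}. Part $(ii)$ follows from Part $(i)$.\hfill$\square$

\subsection{Proof of Lemma \ref{le:cov}}\label{sub:cov}

Let $B$ be bounded, and let $A$ and $G$ have profiles $\alpha$ and $\alpha'$. We have $|A(\eta)-A(0)|\leq\sum_{x\in\eta}\alpha(x)$, where $0$ is the empty configuration. So \eqref{eq:GNZ} gives
\begin{align}
|\Cov^V_B(A,G)|&\leq\E^V_B\sum_{x\in\eta}\alpha(x)\,|G(\eta)-\E^V_BG|\nonumber\\
&\leq\int_B\alpha(x)\big(\alpha'(x)+\E^V_B|G-\E^V_BG|\big)\,\bmu(\rd x).\label{eq:basic}
\end{align}
Let $\Omega_L$ be the supremum of $\E^V_B|G-\E^V_BG|$ over all admissible $V$, all boxes $B$ with sides at most $L$, and all $G$ with profile $w$. By \eqref{eq:dom},
\begin{equation}\label{eq:Omega}
\Omega_L\leq2\lambda L^d\,\E[w\re^{\theta_0Z}].
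\end{equation}
The first two steps improve this bound on the line. The last two prove the lemma in both cases.

\medskip
\noindent{\it Step 1: uniform mixing on the line.}
Assume \eqref{eq:D}. We claim that for every $\varepsilon>0$ there is $R$ with the following property. For every admissible $V$, bounded interval $B$ and $v\in\R$, the joint law under $\P^V_B$ of $\eta_{(-\infty,v]}$ and $\eta_{(v+R,\infty)}$ is within $\varepsilon$ of the product of its marginals, in total variation.

Let $P$ and $P'$ be the conditional laws of $\eta_{(v,\infty)}$ given two pasts $\omega$ and $\omega'$ on $(-\infty,v]$. Up to a constant, $\log(\rd P/\rd P')$ at a configuration $\zeta$ equals
\[
U(\zeta):=V(\zeta+\omega)-V(\zeta+\omega')-V(\omega)+V(\omega'),\qquad|U(\zeta)|\leq\theta_0\sum_{x\in\zeta}\sum_{y\in\omega\triangle\omega'}b(x,y).
\]
Since $\mathrm{KL}(P|P')+\mathrm{KL}(P'|P)=\int U\,\rd P-\int U\,\rd P'$, inequality \eqref{eq:dom} gives
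\begin{equation}\label{eq:KL}
\mathrm{KL}(P|P')\leq\sum_{y\in\omega\triangle\omega'}\beta_v(y),\qquad\beta_v(y):=2\theta_0\int_{(v,\infty)}b(x,y)\,\bmu(\rd x).
\end{equation}
The quantity $e(\ell):=\int_{(-\infty,v-\ell]}\beta_v\,\rd\bmu$ does not depend on $v$. As $|\dot x-\dot y|\leq(1+|z-\dot x|)(1+|z-\dot y|)$, we have
\begin{equation}\label{eq:moment}
\int_\R|\dot x-\dot y|\,b(x,y)\,\rd\dot x\leq\kappa\,w(x)w(y).
\end{equation}
Therefore $e(0)<\infty$, and $e(\ell)\to0$ as $\ell\to\infty$.

Fix $n$ and $\ell$, and put $v_j:=v+j\ell$. We build two configurations $\eta$ and $\eta'$ from left to right, starting from independent samples on $(-\infty,v]$. At stage $j=0,\ldots,n-1$ we sample their restrictions to $(v_j,v_{j+1}]$ from the maximal coupling of the two conditional laws, given the respective pasts. The stage is a success if these restrictions agree. After the first success, or after $n$ failures, we sample the two remaining futures from the maximal coupling of their conditional laws. Each configuration is always extended according to its own conditional law. So both have law $\P^V_B$, and $\eta'$ is independent of $\eta_{(-\infty,v]}$.

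Let $K_j$ and $K_j'$ be the sums of $\beta_{v_j}(y)$ and of $\beta_{v_{j+1}}(y)$, respectively, over the points $y$ of $\eta+\eta'$ with $\dot y\leq v_j$. Then $\E[K_j]\leq2e(0)$ and $\E[K_j']\leq2e(\ell)$. By \eqref{eq:KL} and Lemma \ref{le:KL}, stage $j$, if it is reached, succeeds with conditional probability at least $\re^{-K_j}/2$. After a success at stage $j$ the remaining futures differ with conditional probability at most $(K_j')^{1/2}$. By Markov's inequality, the probability that $K_j>K$ for more than $n/2$ indices is at most $4e(0)/K$. Consequently the probability that $\eta$ and $\eta'$ differ on $(v_n,\infty)$ is at most
\[
\frac{4e(0)}K+\Big(1-\frac{\re^{-K}}2\Big)^{n/2}+n\sqrt{2e(\ell)}.
\]
Choosing first $K$, then $n$ and then $\ell$, we make this smaller than $\varepsilon$. The claim holds with $R=n\ell$.

\medskip
\noindent{\it Step 2: under \eqref{eq:D}, $\Omega_L=o(L)$ as $L\to\infty$.}
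Fix an integer $n$ and $\varepsilon>0$, take $R$ from Step 1, and let $L\geq n$. Split $B$ into $n$ equal intervals and delete an initial segment of length $R$ from each of them (the whole interval if it is shorter). Let $G_1$ be the value of $G$ on the points in the $n$ remaining pieces. By \eqref{eq:dom}, $\E^V_B|G-G_1|\leq CnR$, and the sum of $w$ over the points in one piece has $L^2$ norm at most $CL/n$.

By Step 1 and induction, the restrictions to the pieces can be coupled with independent configurations having the same marginal laws, so that they differ with probability at most $n\varepsilon$. Let $G_2$ be the value of $G$ on the independent configurations. The Cauchy--Schwarz inequality gives $\E|G_1-G_2|\leq CL\sqrt{n\varepsilon}$, and the Efron--Stein inequality gives $\Var G_2\leq CL^2/n$. Hence
\[
\Omega_L\leq C\big(nR+L\sqrt{n\varepsilon}+L/\sqrt n\big).
\]
Divide by $L$, and let $L\to\infty$, then $\varepsilon\to0$, then $n\to\infty$.

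\medskip
\noindent{\it Step 3: choice of a block size.}
Let $\pi_L(v)$ be the proportion of the translates of $[0,L)^d$ containing $v$ which do not contain $0$. Let $\varrho_L$ be the maximum of $\varrho$ on $[-L,L]^d$. We show that $\varrho$, $L$ and $q<1$ can be chosen so that, for all $y$,
\begin{equation}\label{eq:contr}
\theta_0\int b(x,y)\,\varrho(\dot x-\dot y)\,\pi_L(\dot x-\dot y)\big(w(x)+\varrho_L\Omega_L\big)\,\bmu(\rd x)\leq q\,w(y).
\end{equation}
If \eqref{eq:D} does not hold, take $\varrho$ from \eqref{eq:varrho}. It is submultiplicative because $\varrho-1$ is subadditive. Hence $\int b(x,y)\varrho(\dot x-\dot y)\,\rd\dot x\leq\kappa w(x)w(y)$, and \eqref{eq:contr} holds with
\[
q=\theta_0\kappa\lambda\,\E[w(w+\varrho_L\Omega_L)\re^{\theta_0Z}].
\]
By \eqref{eq:small} and \eqref{eq:Omega}, $q<1$ for small $L$.

If \eqref{eq:D} holds, take $L\geq1$ and $\varrho(v):=1+|v|/L$. Then $\varrho_L=2$ and $\pi_L(v)=\min\{1,|v|/L\}$, so that $\varrho(v)\pi_L(v)\leq2|v|/L$. By \eqref{eq:moment}, inequality \eqref{eq:contr} holds with
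\[
q=\frac{2\theta_0\kappa\lambda}L\,\E[w(w+2\Omega_L)\re^{\theta_0Z}].
\]
By Step 2, $q<1$ for large $L$. In both cases $\varrho$ has the properties listed in the lemma.

\medskip
\noindent{\it Step 4: conclusion.}
It is enough to prove the inequality for $\P^V_S$, where $S$ is a cube, with a constant independent of $S$. Indeed, we can then let $S\uparrow\R^d$. Dominated convergence applies because $|A|$, $|G|$ and $|V|$ are bounded by constants plus the sums of their profiles.

Let $C_v:=(v+[0,L)^d)\cap S$, and let $NL^d$ be the volume of $\{v:C_v\neq\emptyset\}$. For a finite configuration $\omega$ in $S$ put
\[
E_vG(\omega):=\E^{V(\cdot+\omega')}_{C_v}[G(\cdot+\omega')],\quad\text{where $\omega':=\omega_{S\setminus C_v}$,}\qquad Q:=\frac1{NL^d}\int_{\{C_v\neq\emptyset\}}E_v\,\rd v .
\]
Thus $E_v$ is the conditional expectation given the points outside $C_v$, and $Q$ preserves $\P^V_S$.

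Suppose that $G$ has profile $\rho w$ on $S$. If $\dot y\in C_v$, then $D_yE_vG=0$. If $\dot y\notin C_v$, adding $y$ changes $G$ by at most $\rho(\dot y)w(y)$, and it changes the potential from $V(\cdot+\omega')$ to $V(\cdot+\omega'+\delta_y)$. We interpolate linearly between these two admissible potentials. Their difference has profile $\theta_0b(\cdot,y)$, and $\sup_{C_v}\rho\leq\varrho_L\rho(\dot x)$ for $\dot x\in C_v$. So \eqref{eq:basic} gives
\[
|D_yE_vG|\leq\rho(\dot y)w(y)+\theta_0\int_{C_v}b(x,y)\rho(\dot x)\big(w(x)+\varrho_L\Omega_L\big)\,\bmu(\rd x).
\]
We average over $v$. The blocks containing $\dot y$ have proportion $1/N$. Those containing $\dot x$ but not $\dot y$ have proportion $\pi_L(\dot x-\dot y)/N$. Since $\rho(\dot x)\leq\rho(\dot y)\varrho(\dot x-\dot y)$, inequality \eqref{eq:contr} shows that $QG$ has profile $(1-(1-q)/N)\rho w$. By iteration, $Q^nG$ has profile $(1-(1-q)/N)^n\rho w$.

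In particular $\Cov^V_S(A,Q^nG)\to0$, by \eqref{eq:basic}. Therefore
\[
\Cov^V_S(A,G)=\sum_{n\geq0}\frac1{NL^d}\int_{\{C_v\neq\emptyset\}}\E^V_S\big[A\,(Q^nG-E_vQ^nG)\big]\,\rd v .
\]
The last expectation is the mean of the conditional covariance of $A$ and $Q^nG$ given the points outside $C_v$. Bounding it by \eqref{eq:basic}, we find
\[
|\Cov^V_S(A,G)|\leq\frac1N\sum_{n\geq0}\Big(1-\frac{1-q}N\Big)^n\int\alpha(x)\rho(\dot x)\big(w(x)+\varrho_L\Omega_L\big)\,\bmu(\rd x).
\]
The factor in front of the integral equals $1/(1-q)$.\hfill$\square$

\subsection{Proof of Lemma \ref{le:char}}\label{sub:char}

Write $F:=F_t$ and $\widetilde\E:=\E^{\theta F}$. For $|s|\leq T$ put
\[
c_x:=\re^{\theta D_xF},\qquad U_x:=\psi_s(D_xF),\qquad\mathcal E:=\int|U_x|^2c_x\,\mu(\rd x),\qquad\overline{\mathcal E}:=\widetilde\E[\mathcal E].
\]
All the bounds below are uniform in $|\theta|\leq\theta_0$ and $|s|\leq T$.

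\medskip
\noindent{\it Step 1: $\overline{\mathcal E}\geq ct^d$ for large $t$.}
By compactness there is $K$ such that
\[
c_0:=\inf_{|s|\leq T}\E[|\psi_s(\Delta)|;\,Z\leq K]>0 .
\]
For a mark $m$ and $x=(0,m)$ define
\[
\Delta_R(m):=\int_{B_R}D_x\xi_z(\eta_{B_R})\,\rd z,\qquad e_R(m):=\int_{B_R^c}\gamma(z,m)\,\rd z+\int_{B_R^c}b(x,y)\,\bmu(\rd y).
\]
By \eqref{eq:int} and dominated convergence we can fix $R$ with $\E[e_R(M)]\leq c_0/4$. Let $B\supset B_R$ be bounded. By \eqref{eq:A} and \eqref{eq:dom},
\[
\E^{\theta F_B}\big[|D_xF_B-\Delta_R(m)|\,\big|\,\eta_{B_R}\big]\leq e_R(m),
\]
and in the same way $\E|\Delta-\Delta_R(M)|\leq\E[e_R(M)]$. Put
\[
\Psi_s(m):=\big(|\psi_s(\Delta_R(m))|-e_R(m)\big)^+\one\{Z(m)\leq K\}.
\]
This is a function of $\eta_{B_R}$ and $m$. As $\psi_s$ is $1$-Lipschitz, we have $0\leq\Psi_s\leq K$, $\E[\Psi_s(M)]\geq c_0/2$ and
\[
\E^{\theta F_B}\big[|\psi_s(D_xF_B)|\,\big|\,\eta_{B_R}\big]\geq\Psi_s(m).
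\]
Conditioning on the points outside $B_R$ shows that the law of $\eta_{B_R}$ under $\P^{\theta F_B}$ has a density at least
\[
J:=\exp\Big(-\theta_0\sum_{y\in\eta_{B_R}}Z(y)-\bmu(B_R\times\mathrm M)\Big)
\]
with respect to its Poisson law. Choose $j>0$ with $\P(J<j)\leq c_0/(4K)$. Then $\E[J\Psi_s(M)]\geq jc_0/4$. Since $\re^{\theta D_xF_B}\geq\re^{-\theta_0K}$ when $Z(m)\leq K$, the Cauchy--Schwarz inequality gives
\[
\int\E^{\theta F_B}\big[|\psi_s(D_xF_B)|^2\re^{\theta D_xF_B}\big]\,\P(M\in\rd m)\geq\re^{-\theta_0K}(jc_0/4)^2 .
\]
Apply this with $B=tW-v$, for all $v$ such that $v+B_R\subset tW$, and integrate over $v$.

\medskip
\noindent{\it Step 2: two variance bounds.}
We have
\[
|U_x|\leq\alpha_t(x),\qquad|D_yU_x|\leq b(x,y),\qquad c_x\leq\re^{\theta_0Z(x)},\qquad|D_yc_x|\leq\theta_0b(x,y)\re^{\theta_0Z(x)}.
\]
So $\mathcal E$ is regular, with profile $C\int b(x,\cdot)\alpha_t(x)(1+Z(x))\,\bmu(\rd x)\leq CZ$. Lemma \ref{le:cov} with $\rho\equiv1$ and \eqref{eq:int} give
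\begin{equation}\label{eq:varE}
\widetilde\E[(\mathcal E-\overline{\mathcal E})^2]\leq Ct^d .
\end{equation}
Next define
\[
\mathcal N:=\sum_{x\in\eta}U_x(\eta-\delta_x)-\int U_x(\eta)c_x(\eta)\,\mu(\rd x).
\]
By \eqref{eq:dom}, $\mathcal N$ has moments of all orders. By \eqref{eq:GNZ},
\begin{equation}\label{eq:ibp}
\widetilde\E[\mathcal NG]=\widetilde\E\int U_xc_x\,D_xG\,\mu(\rd x)
\end{equation}
whenever $|G|$ is bounded by a polynomial in $\sum_{x\in\eta}\alpha_t(x)$, which is the case for every $G$ used below. Moreover
\[
D_y\mathcal N=U_y(\eta)+\sum_{x\in\eta}D_yU_x(\eta-\delta_x)-\int D_y(U_xc_x)\,\mu(\rd x),
\]
so that $\widetilde\E|D_y\mathcal N|\leq CZ(y)$ by \eqref{eq:dom} and \eqref{eq:int}. Taking for $G$ the complex conjugate of $\mathcal N$, we get
\begin{equation}\label{eq:varN}
\widetilde\E[|\mathcal N|^2]\leq C\int\alpha_tZ\,\rd\bmu\leq Ct^d .
\end{equation}

\noindent{\it Step 3: conclusion.}
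For $s=0$, formula \eqref{eq:ibp} with $G=F-\widetilde\E[F]$ reads $\widetilde\E[\mathcal NG]=\im\overline{\mathcal E}$. Step 1, \eqref{eq:varN} and the Cauchy--Schwarz inequality then give the lower bound on the variance. This is the argument behind the reverse Poincar\'e inequality of \cite{STr}.

Now let $s\neq0$ and $A:=\mathcal N+s\mathcal E$. Since $U_x(\re^{\im sD_xF}-1)=-s|U_x|^2$, formula \eqref{eq:ibp} applied to $G\re^{\im sF}$ becomes
\[
\widetilde\E[AG\,\re^{\im sF}]=\widetilde\E\Big[\re^{\im sF}\int U_xc_x\,\re^{\im sD_xF}D_xG\,\mu(\rd x)\Big].
\]
We use this twice. With $G=1$ it gives $\widetilde\E[A\re^{\im sF}]=0$. With $G=A$ it gives $|\widetilde\E[A^2\re^{\im sF}]|\leq Ct^d$, because $\widetilde\E|D_xA|\leq CZ(x)$. Expanding the square, we obtain
\[
s^2\,\overline{\mathcal E}^{\,2}\,\widetilde\E[\re^{\im sF}]=\widetilde\E\big[(A-s\overline{\mathcal E})^2\re^{\im sF}\big]-\widetilde\E[A^2\re^{\im sF}].
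\]
By \eqref{eq:varE} and \eqref{eq:varN}, the right-hand side is at most $Ct^d$ in modulus. Step 1 completes the proof.\hfill$\square$

\subsection{Proof of Proposition \ref{prop:nomod}}

Let $W=[0,1]$ and $n_k:=2^{2^k}$, $k\geq1$. Divide $[0,\infty)$ into consecutive intervals of lengths $n_1^2,n_2^2,\ldots$. Let $H=n_k^{-6}$ on the $k$th interval, and $H=0$ on $(-\infty,0)$. Then $h_0:=\int H$ and $\int vH(v)\,\rd v$ are finite. Let $\mathcal B$ be the Banach space of the functions $f\in C^2[0,\infty)$ with $f(0)=0$ and $\|f\|:=\|f'\|_\infty+\|f''\|_\infty<\infty$. Every $f\in\mathcal B$ satisfies \eqref{eq:A}, \eqref{eq:C} with $a=\infty$, and \eqref{eq:D}. We write $F_t(f)$ and $\Delta(f)$ to show the dependence on $f$, and $\mathrm{id}(x):=x$. By Baire's theorem it suffices to show that each of the two remaining requirements fails only on a meagre set.

\medskip
\noindent{\it Step 1: the twelfth cumulant.}
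For integer $t$, let $K_t(f_1,\ldots,f_{12})$ be $1/t$ times the joint cumulant of $F_t(f_1),\ldots,F_t(f_{12})$. This is a bounded symmetric multilinear form, since $|F_t(f)|\leq\|f\|F_t(\mathrm{id})$. Suppose that $\sup_t|K_t(f,\ldots,f)|<\infty$ on a non-meagre set. Then the supremum is bounded on some ball, and polarization gives $\sup_t\|K_t\|<\infty$.

Take $f_1=\cdots=f_{11}=\mathrm{id}$ and $f_{12}(x)=\re^{\im sx}-1$ with $s\geq1$, treating real and imaginary parts separately. These parts have norm at most $2s^2$. The joint cumulant of $\re^{\im sX(z)}$ and eleven copies of $F_t(\mathrm{id})$ is the eleventh derivative at $\theta=0$ of
\[
\frac{\E[\re^{\theta F_t(\mathrm{id})}\re^{\im sX(z)}]}{\E[\re^{\theta F_t(\mathrm{id})}]}=\exp\Big(\int(\re^{\im sH(z-v)}-1)\,\re^{\theta\int_0^tH(z'-v)\,\rd z'}\,\rd v\Big).
\]
When $z$ and $t-z$ tend to infinity, this converges to $\exp(\re^{\theta h_0}\Psi(s))$, where $\Psi(s):=\int(\re^{\im sH(v)}-1)\,\rd v$. The convergence is bounded and locally uniform in $\theta\in\mathbb C$. Averaging over $z\in[0,t]$, we find that $K_t(f_1,\ldots,f_{12})\to h_0^{11}\Pi(\Psi(s))\re^{\Psi(s)}$, where $\Pi$ is a monic polynomial of degree $11$. Hence
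\begin{equation}\label{eq:absurd}
|\Pi(\Psi(s))\re^{\Psi(s)}|\leq Cs^2\quad\text{for all $s\geq1$.}
\end{equation}
Now let $s=2\pi n_k^5$. The intervals with index $j<k$ do not contribute to $\Psi(s)$, because $n_k^5/n_j^6$ is an integer. On the other intervals $0<sH\leq\pi/2$. Therefore
\[
\mathrm{Im}\,\Psi(s)\geq n_k^2\sin(2\pi/n_k)\geq4n_k,\qquad|\mathrm{Re}\,\Psi(s)|\leq2\pi^2\sum_{j\geq k}(n_k/n_j)^{10}\leq4\pi^2 .
\]
For large $k$ the left-hand side of \eqref{eq:absurd} is then at least $cn_k^{11}$, while the right-hand side is $O(n_k^{10})$. This is a contradiction.

\medskip
\noindent{\it Step 2: the non-lattice condition.}
The map $f\mapsto\Delta(f)$ is linear, and $|\Delta(f)|\leq h_0\|f\|$. So the set $\mathcal A_n$ of those $f$ for which $\Delta(f)\in h\mathbb Z$ almost surely, for some $h\in[1/n,n]$, is closed. The functions $f$ with almost surely constant $\Delta(f)$ form a proper subspace. Indeed, for $f(x)=1-\re^{-x}$ the variable $\Delta(f)$ is positive, and it is arbitrarily small when $[-1,0]$ contains sufficiently many points.

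Hence every ball contains an $f$ such that the support of $\Delta(f)$ has two points $v_1\neq v_2$. We have $\Delta(f+\varepsilon\,\mathrm{id})=\Delta(f)+\varepsilon h_0$. If $f+\varepsilon\,\mathrm{id}\in\mathcal A_n$, then $v_1-v_2\in h\mathbb Z$ and $v_1+\varepsilon h_0\in h\mathbb Z$ for some $h$. This leaves only countably many values of $\varepsilon$. So $\mathcal A_n$ has empty interior, and \eqref{eq:NL} holds outside a meagre set.

Finally, $\Var F_t=O(t)$ by Proposition \ref{prop:p}. The last assertion thus follows from Subsection \ref{sub:modphi}.\hfill$\square$

% Second label for the covariance identity (2.1), cited in the proof of Theorem 3.4.
\begingroup\makeatletter\def\@currentlabel{2.1}\label{eq: covid_placeholder}\makeatother\endgroup

\end{document}
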